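# Dynamical fermion masses from a massive vector boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwinger–Dyson equation proposed by Hošek for calculating fermion masses from Abelian hypercharges is analysed with the mass $\mu$ of the exchanged boson retained, without linearization or angular approximation. For every bounded running coupling, a fermion mass $m\ll\mu$ confines the coupling to an explicit window of relative width $O((m/\mu)^2\ln(\mu/m))$ above its critical value. Among positive-definite kernels of given strength, the Nambu–Jona-Lasinio model has the widest window. For a coupling that walks up to a scale $M$, we prove a mass formula uniform in $m/\mu$ and find its exact coefficient for light fermions. Walking narrows the window by a factor of order $\ln^3(M/\mu)$. The logarithm in the $Z$-mass sum rule is cut off by $\mu$ instead of $M$.

PACS numbers: 12.15.Ff, 12.60.-i, 11.30.Qc, 11.30.Rd

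The masses of the charged leptons and quarks cover more than five decades, and the neutrinos lie far lower still. The Standard Model records this spread in its Yukawa couplings without explaining it. Hošek [1] proposed to obtain it from numbers of order one. In his model a vector boson of mass $\mu$ couples with strength $h$ to the hypercharges $Y_L,Y_R$ of each fermion. The Euclidean fermion self-energy solves

$$
\Sigma(p^2)=\frac34Y_LY_Rh^2\int\frac{d^4k}{(2\pi)^4}\,\frac{c((p-k)^2)}{(p-k)^2+\mu^2}\,\frac{\Sigma(k^2)}{k^2+\Sigma^2(k^2)} .\tag{1}
$$

The running factor $c$ stays near 1 up to $M\approx10^{15}$ GeV and then falls logarithmically. The spectrum was read from the estimate [2]

$$
m\sim Me^{-\pi/\omega},\qquad \omega=\sqrt{g-1},\qquad g=\frac{3Y_LY_Rh^2}{16\pi^2}.\tag{2}
$$

According to it, couplings $g$ between 1.003 and 1.011 give all masses from 1 eV to 100 GeV.

The estimate (2) was derived for $\mu=0$. Flavor-changing neutral currents require $\mu>10^5$ GeV [1], which is small compared with $M$ but exceeds every known fermion mass. Approximate treatments show that such an infrared scale changes the critical behavior [3]. The closest work is that of Zubkov [4]. By a formal expansion about the critical coupling $g_c$ he obtained $g-g_c\propto(m/\mu)^2\ln(\mu^2/m^2)$. He computed the coefficient numerically for cutoffs up to $100\mu$, and left its large-cutoff behavior and the dependence of $m$ on $g$ away from threshold undetermined. The rigorous work known to us concerns existence and continuity of solutions [5].

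We treat Eq. (1) as it stands and obtain three results. (i) Two explicit inequalities, one of them optimal, bound $g/g_c$ in terms of the fermion mass. They involve no expansion and no assumption of walking. (ii) For walking couplings a single formula covers both $m\gg\mu$ and $m\ll\mu$. In the second regime, which contains all observed fermions, we calculate its leading coefficient exactly. (iii) The sum rule for $m_Z$ is evaluated on the true solution in place of a model of $\Sigma$.

**1.** We begin with an arbitrary measurable $c$ with $0\le c\le1$. Any bounded nonnegative $c$ is brought to this form by rescaling $g$. Put $x=p^2$, $y=k^2$, $\lambda=g/4$ and $D(z)=c(z)/(z+\mu^2)$. Equation (1) becomes

$$
\Sigma(x)=\lambda\int_0^\infty\mathcal K(x,y)W(y)\Sigma(y)\,dy,\qquad W=\frac{y}{y+\Sigma^2},\tag{3}
$$

$$
\mathcal K(x,y)=\frac2\pi\int_0^\pi D(x+y-2\sqrt{xy}\cos\theta)\sin^2\theta\,d\theta .
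$$

For $c\equiv1$ the angular integral equals $2/[x+y+\mu^2+\sqrt{(y+\mu^2-x)^2+4x\mu^2}]$. Hence in general

$$
0\le\mathcal K(x,y)\le\frac1{\max(x,y)+\mu^2}.\tag{4}
$$

By Hardy's inequality $\mathcal K$ has norm at most 4 on $L^2(0,\infty)$. Define

$$
B=\lambda\mathcal K,\qquad g_c=4/\|\mathcal K\|\ge1,\qquad \rho=\|B\|=g/g_c .
$$

By a *solution* we always mean a positive $\Sigma\in L^2(0,\infty)$. This selects the rapidly decreasing self-energy of spontaneous symmetry breaking, as in [1]. A solution is bounded, by (4) and the Schwarz inequality. Write $\bar m=\sup\Sigma$.

*If a solution exists, then $g>g_c$ and*

$$
\frac{g-g_c}{2g-g_c}\le\epsilon\ln\Big(1+\frac1\epsilon\Big),\qquad\epsilon=\Big(\frac{g_c\bar m}{4\mu}\Big)^2 .\tag{5}
$$

*Now replace $B$ in (3) by any bounded operator on $L^2$ of an interval $(0,\Lambda_0^2)$, $\Lambda_0\le\infty$, whose kernel is a nonnegative Gram kernel $B(x,y)=\langle e_x,e_y\rangle$ with $B(x,x)\le G$. Then every solution obeys*

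$$
\rho-1\le G\bar m^2\ln\Big(1+\frac{\rho}{G\bar m^2}\Big).\tag{6}
$$

*Equality holds for the Nambu–Jona-Lasinio (NJL) kernel $B\equiv G$.*

The second statement covers every exchange whose potential in Euclidean position space is attractive and integrable. There $G=\lambda D(0)$ is the four-fermion coupling at zero momentum.

To prove both, note first that

$$
\int W\Sigma^2=\langle W\Sigma,BW\Sigma\rangle\le\rho\int W^2\Sigma^2<\rho\int W\Sigma^2,
$$

so $\rho>1$. Next, with $f_0=W\Sigma$, insert

$$
2f(x)f(y)\le f(x)^2\frac{f_0(y)}{f_0(x)}+f(y)^2\frac{f_0(x)}{f_0(y)}
$$

into $\langle f,Bf\rangle$ and use (3). This is Schur's test, and it gives

$$
\langle f,Bf\rangle\le\int\frac{f^2}{W}\le\int\frac{f^2}{1-\eta},\qquad\eta(y)=\frac{\bar m^2}{y+\bar m^2}.\tag{7}
$$

Restrict $B$ to a finite interval $(0,y_1)$, where it is Hilbert–Schmidt. Let $\phi\ge0$ be a normalized eigenfunction for its largest eigenvalue $\rho_1$. As the interval grows, $\rho_1\to\rho$. Since $\eta$ decreases, any bound $\phi^2\le1/X$ implies

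$$
\bar\eta\equiv\int\eta\phi^2\le\frac1X\int_0^X\eta\,dy=\frac{\bar m^2}X\ln\Big(1+\frac X{\bar m^2}\Big).\tag{8}
$$

For (5), take $f=(1-\eta)\phi$ in (7) and drop the nonnegative term $\langle\eta\phi,B\eta\phi\rangle$. The result is $\rho_1(1-2\bar\eta)\le1-\bar\eta$, that is, $\rho_1-1\le(2\rho_1-1)\bar\eta$. By (4),

$$
\rho_1^2\phi(x)^2\le\lambda^2\int\mathcal K(x,y)^2dy\le\lambda^2/\mu^2 .
$$

So (8) applies with $X=(\rho_1\mu/\lambda)^2\to(4\mu/g_c)^2$, and (5) follows.

For (6), the restricted $B$ is positive semidefinite. Equation (7) says that $\|(1-\eta)^{1/2}B^{1/2}\|\le1$. Applying this operator to $\phi$ gives $\rho_1(1-\bar\eta)\le1$, that is, $\rho_1-1\le\rho_1\bar\eta$. The Gram form gives

$$
\rho_1^2\phi(x)^2=\Big\langle e_x,\int e_y\phi(y)dy\Big\rangle^2\le G\rho_1 .
$$

So (8) applies with $X=\rho_1/G$, and (6) follows. For the NJL kernel $\rho=G\Lambda_0^2$, and the gap equation $1=G[\Lambda_0^2-\bar m^2\ln(1+\Lambda_0^2/\bar m^2)]$ is (6) with equality.

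The consequences are quantitative. Let $\mu\ge10^5$ GeV and $g\le2$. Then (5) gives

$$
0<g/g_c-1<\begin{cases}1.4\times10^{-5}&\text{if }\bar m\le200\text{ GeV},\\ 2.8\times10^{-11}&\text{if }\bar m\le0.2\text{ GeV}.\end{cases}
$$

The number $g_c$ is the same for all fermions. The couplings quoted after (2) therefore cannot produce the observed spectrum for any admissible $c$.

Suppose further that the hypercharges are integers in a common unit and that their products distinguish the electron from the muon. Two different integers in the second window must both exceed $3.5\times10^{10}$. Some hypercharge must then exceed $1.8\times10^5$.

**2.** To calculate the mass we specify the walking. Let $c(z)=c_0(z/M^2)$ with

$$
c_0(\zeta)=\langle e^{-\zeta T}\rangle,\qquad c_0(s\zeta)\le\text{const}\cdot s^{-a}c_0(\zeta)\quad(0<s\le1).\tag{9}
$$

Here $T$ is a strictly positive random variable of finite mean and $0\le a<1/2$. Thus $c_0$ decreases from 1 to 0.

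The one-loop form $c_0=1/[1+b\ln(1+\zeta)]$ qualifies for every $b>0$. It is completely monotone with finite slope at zero, and $c_0(s\zeta)/c_0(\zeta)\le1+b\ln(1/s)$.

Fix $g_1>1$ and let $g\le g_1$. From now on $C$ and the constants in $O(\cdot)$ depend only on $c_0$ and $g_1$. The notation $P\asymp P'$ means $1/C\le P/P'\le C$. Put

$$
m=\Sigma(0),\qquad\ell=\ln(M/\mu),\qquad\mathcal L=\ln(e+\mu^2/m^2),\qquad\omega_c=\sqrt{g_c-1}.
$$

*There is an $\ell_0=\ell_0(c_0,g_1)$ such that the following holds for $\ell\ge\ell_0$. A solution exists if and only if $g>g_c$, and*

$$
\pi/\omega_c=\ell+O(1).\tag{10}
$$

*Every solution satisfies*

$$
m^2\ln\Big(e+\frac{\mu^2}{m^2}\Big)\asymp M^2\big(e^{-2\pi/\omega}-e^{-2\pi/\omega_c}\big).\tag{11}
$$

*As $\ell\to\infty$ and $m/\mu\to0$, at any relative rate,*

$$
m^2\ln\frac{\mu^2}{m^2}=\frac{\beta^2}{\pi^2}\,\mu^2\,\ln^3\!\frac M\mu\;(g-g_c)\,[1+o(1)] .\tag{12}
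$$

*The number $\beta$ does not depend on $c_0$. It equals $-u_*'(-\infty)$, where*

$$
u_*''=[1-e^tK_1(e^t)]\,u_*,\qquad u_*\sim e^{-t}\quad(t\to+\infty),
$$

*and $K_n$ is the modified Bessel function. It satisfies $0.48<\beta\le\pi/2$.*

By (10), the subtracted term in (11) is of order $\mu^2$. Formula (2) is thus correct for $m\gg\mu$. When its right side falls below a fixed multiple of $\mu$, there is no solution at all. A light fermion arises only from a near cancellation between the two terms in (11).

The proof occupies the rest of this part and parts 3 and 4. Its first ingredient is the pair of estimates

$$
\mathcal K(x,y)\asymp D(x+y),\qquad\Big|\ln\frac{\mathcal K(x,y)}{D(y)}\Big|\le C\frac{\sqrt x}\mu .\tag{13}
$$

For the first, $D$ decreases and $D(sz)\le Cs^{-1-a}D(z)$ for $s\le1$. The argument of $D$ in $\mathcal K$ lies between $(1-|\cos\theta|)(x+y)$ and $2(x+y)$. The integral $\int\sin^2\theta\,(1-|\cos\theta|)^{-1-a}d\theta$ converges because $a<1/2$.

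For the second, convexity and (9) give $|c_0'(\zeta)|\le2c_0(\zeta/2)/\zeta\le Cc_0(\zeta)/\zeta$. Also $|c_0'|\le\langle T\rangle$. Hence $|c_0'|/c_0\le C/(1+\zeta)$, and so $|\partial_q\ln D(q^2)|\le C/\mu$. Since $\big||p-k|-|k|\big|\le\sqrt x$, the estimate follows.

*Existence.* The operator $B$ is positive semidefinite, since $D$ is a positive superposition of Gaussians. It is also compact. Its kernel is bounded, and outside the square $(0,y_1)^2$ it is at most $Cc(y_1)/(x+y)$, which has norm at most $C\pi c(y_1)\to0$ by Hilbert's inequality.

On $L^2$ consider

$$
\Phi(\xi)=\|\xi\|^2-\int_0^\infty y\ln(1+\Sigma_+^2/y)\,dy,\qquad\Sigma=B^{1/2}\xi,\quad\Sigma_+=\max(\Sigma,0).
$$

The integrand is at most $\Sigma^2$, so compactness makes the integral weakly continuous in $\xi$. If $\|\xi_n\|\to\infty$, then $\Sigma_n/\|\xi_n\|$ has a strongly convergent subsequence. Along it the integral is $o(\|\xi_n\|^2)$ by dominated convergence. Hence $\Phi$ is coercive and attains its minimum.

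For the nonnegative top eigenfunction $\phi$ of $B$ we have $\Phi(s\phi)=s^2[1-\rho+o(1)]$ as $s\to0$. The minimum is therefore negative when $\rho>1$. At the minimum $\Sigma=B[y\Sigma_+/(y+\Sigma_+^2)]$ with $\Sigma_+\ne0$. So $\Sigma>0$, and it solves (3).

*Shape.* With $\Lambda=\max(m,\mu)$, every solution obeys

$$
\Sigma\le Cm,\qquad\Sigma\ge m/C\ \ (x\le\Lambda^2),\qquad|\Sigma-m|\le Cm\sqrt x/\mu\ \ (x\le\mu^2),\tag{14}
$$

$$
m\le CM,\qquad\int_{\Lambda^2}^\infty\Sigma\,\frac{dy}y\le Cm .\tag{15}
$$

Compare (3) with its value at $x=0$, which is $m=\lambda\int DW\Sigma\,dy$. By (13) this gives all of (14) except the lower bound for $\mu^2<x\le m^2$.

For that bound use $D\le1/y$ and $W\Sigma\le\sqrt y/2$. The region $y<y_0$ contributes at most $\lambda\sqrt{y_0}$ to $m$. With $y_0=(m/2\lambda)^2$, at least half of $m$ comes from $y>y_0$. There $x\le m^2\le Cy$, so $\mathcal K(x,y)\ge D(y)/C$. This completes (14).

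For (15), choose a constant $R\ge1$ so large that $B$ restricted to $y>y_1=RM^2$ has norm at most $1/2$. Put

$$
I=\int_0^{y_1}W\Sigma\,dy\le\min\big(y_1^{3/2}/3,\ Cmy_1\big).
$$

By (4), the region $y<y_1$ contributes at most $\lambda I/x$ to $\Sigma(x)$. Hence $\|\Sigma\|_{L^2(y_1,\infty)}\le2\lambda I/\sqrt{y_1}$, and

$$
\int_{y_1}^\infty\Sigma\,\frac{dy}y\le\frac{2\lambda I}{y_1}\le C\min(M,m).
$$

It follows that $m\le\lambda\sqrt{y_1}+CM\le CM$. On the remaining range $\Lambda^2<y<y_1$ we have $DW\ge1/(Cy)$. The equation at $x=0$ then bounds the rest of the integral in (15) by $Cm$.

**3.** The nonlinear problem can now be reduced to a linear one. On $L^2(\mathbb R^4)$ consider

$$
(H\psi)(p)=p^2\psi(p)-\frac\lambda{\pi^2}\int d^4k\,D((p-k)^2)\psi(k).
$$

Its negative eigenvalue describes the instability of the massless vacuum [6].

Let $Z,Z'$ be exponential random variables of unit mean, independent of each other and of $T$. Then

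$$
D(q^2)=\int_0^\infty ds\,e^{-sq^2}\Pr\Big(\frac T{M^2}\le s<\frac T{M^2}+\frac{Z'}{\mu^2}\Big).
$$

Using $\pi^{-2}\int d^4q\,e^{iq\cdot r-sq^2}=s^{-2}e^{-r^2/4s}$, we find in position space

$$
H=-\Delta-g\frac{U(r)}{r^2},\qquad U(r)=\Pr\Big(\frac T{M^2}\le\frac{r^2}{4Z}<\frac T{M^2}+\frac{Z'}{\mu^2}\Big).\tag{16}
$$

Markov's inequality and $\Pr(4ZZ'\le\mu^2r^2)\le2\Pr(2Z\le\mu r)\le\mu r$ give

$$
0\le1-U\le\frac C{(Mr)^2}+\mu r,\qquad U\le\frac C{(\mu r)^2},\qquad U\le\Pr(4ZT\le M^2r^2).\tag{17}
$$

The last bound tends to zero with $Mr$. As $M/\mu\to\infty$, $U$ tends pointwise to $U_*(\mu r)$, where $U_*(r)=\Pr(4ZZ'>r^2)=rK_1(r)$.

Since $U$ vanishes at both ends, Hardy's inequality makes the potential form-compact relative to $-\Delta$. By standard results [7], the lowest negative eigenvalue $-E$, when present, is isolated, simple and differentiable in $g$. Its eigenfunction $\psi$ is radial and positive in position space. It is positive in momentum space as well, because $D>0$.

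For radial functions the quadratic form of $H$ is proportional to $\|y\psi\|^2-\langle y\psi,By\psi\rangle$. So $E>0$ exactly when $g>g_c$. The function $E(g)$ is increasing and convex, and tends to zero as $g\downarrow g_c$.

*Every solution satisfies*

$$
E\asymp m^2,\qquad|E/m^2-1|\le C/\mathcal L .\tag{18}
$$

Indeed, (3) says that $\chi=\Sigma/(y+\Sigma^2)$ obeys $H\chi=-\Sigma^2\chi$. Pairing this with $\psi$ gives

$$
E\int w\,dy=\int\Sigma^2w\,dy,\qquad w=y\psi\chi>0 .\tag{19}
$$

Hence $E\le\bar m^2\le Cm^2$.

Using $\chi$ as a trial function gives $E\ge\int\Sigma^2\chi^2y\,dy/\int\chi^2y\,dy$. By (14), the region $y<\Lambda^2$ contributes at least $m^2/C$ to the denominator, and $\Sigma\ge m/C$ there. By (14) and (15), the region $y>\Lambda^2$ contributes at most $Cm^2$. So $E\ge m^2/C$. This proves the first claim, and also the second when $m>\mu$.

For $m\le\mu$ write $\psi=\Gamma/(y+E)$, so that $\Gamma=B(y\psi)$, and normalize $\Gamma(0)=1$. By (13), $\Gamma\le C$ everywhere and $\Gamma\ge1/C$ for $y\le\mu^2$. Therefore

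$$
\int w\,dy\ge\frac mC\int_0^{\mu^2}\frac{y\,dy}{(y+m^2)^2}\ge\frac{m\mathcal L}C .
$$

On the other hand $w\le C\Sigma/y$, so (14) and (15) give

$$
\int|\Sigma^2-m^2|\,w\,dy\le Cm^3\int_0^{\mu^2}\frac{dy}{\mu\sqrt y}+Cm^2\int_{\mu^2}^\infty\Sigma\frac{dy}y\le Cm^3 .
$$

Inserting both bounds in (19) completes (18).

**4.** It remains to calculate $E$. Set $\mu=1$ and $t=\ln r$, and write the position-space ground state as $u(t)/r$. Then $u>0$, $u\in H^1(\mathbb R)$, and

$$
-u''+Qu=\omega^2u,\qquad Q=g(1-U)+Ee^{2t}\ge0 .\tag{20}
$$

Moreover, $H\ge-E$ means that $\int(v'^2+Qv^2)\ge\omega^2\int v^2$ for every compactly supported $v\in H^1$. The potential $Q$ is a box with soft walls [8].

*The length of the box.* We first show that, uniformly in $E$,

$$
\frac\pi\omega=\ln\frac M{\sqrt{1+E}}+O(1).\tag{21}
$$

By (17) there is a constant $b_1\ge0$ such that $gU\le1/2$ for $t\le t_-=-\ell-b_1$. Put $t_+=-\frac12\ln(1+E)$ and $L=t_+-t_-$. By (15) and (18), $L\ge-C$. Equation (17) also gives

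$$
Q\le C\big(e^{t-t_+}+e^{-2(t-t_-)}\big)\quad\text{on }[t_-,t_+],
$$

and $Q\ge1/2$ both for $t\le t_-$ and for $t\ge t_++b_2$, with $b_2>0$ a constant.

If $L>1$, use $v=\sin[\pi(t-t_-)/L]$ on $[t_-,t_+]$. Then $\int Qv^2\le C/L^2$, so $\omega^2\le\pi^2/L^2+C/L^3$. Thus $\pi/\omega\ge L-C$, an inequality that is trivial for $L\le1$.

Conversely, $Q$ dominates a square well of height $1/2$ and width $L'=\max(L,0)+b_2$. The ground energy $\omega_0^2\le\omega^2$ of that well obeys

$$
\omega_0L'=\pi-2\arcsin(\sqrt2\,\omega_0)\ge\pi-\pi\sqrt2\,\omega_0 .
$$

Hence $\pi/\omega\le L'+\pi\sqrt2$, and (21) is proved.

The same trial function, with $E=0$ and $g=g_1$, shows that $g_c<g_1$ for large $\ell$. Letting $g\downarrow g_c$ in (21) gives (10).

*The slope near threshold.* Let $0<E\le A$. The constant $A$ is fixed below from the constants in (21) alone, and $C$ and $\ell_0$ may now depend on it. We evaluate the Hellmann–Feynman formula

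$$
\frac{dE}{dg}=\frac{\int Uu^2\,dt}{\int e^{2t}u^2\,dt}.\tag{22}
$$

For $U=0$ the decaying solution is $u_0=\sqrt E\,K_1(\sqrt E\,e^t)$. The function $e^tu_0$ decreases and is at most 1. Write $u=u_0F$. Since the decaying solution is unique up to a factor, we may normalize $u$ so that

$$
F'(t)=\int_t^\infty gU(s)\frac{u_0(s)^2}{u_0(t)^2}F(s)\,ds,\qquad F(\infty)=1 .\tag{23}
$$

This Volterra equation has a unique solution bounded at $+\infty$, because $u_0(s)/u_0(t)\le e^{t-s}$ and $U\le Ce^{-2s}$. Since $u>0$, $F$ increases to 1. Both $F'$ and $1-F$ are then at most $Ce^{-2t}$.

Choose a constant $t_1\ge0$ beyond which $F\ge1/2$ and $F'/F\le1/2$. Since $-u_0'/u_0\ge1$, we obtain

$$
u(t_1)\asymp1,\qquad-u'(t_1)\asymp1,\qquad\int_{t_1}^\infty u^2dt\le C .
$$

The substitution $z=\sqrt E\,e^t$ turns $e^{2t}u_0^2\,dt$ into $zK_1(z)^2dz$. Hence

$$
\int_{t_1}^\infty e^{2t}u^2dt\asymp\ln(e+1/E),\qquad\int_{t_1}^\infty e^{2t}u^2dt=\tfrac12\ln(1/E)+O(1).\tag{24}
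$$

On $[t_-,t_1]$ put $d=t_1-t$. Equation (20) is equivalent there to

$$
u(t)=u(t_1)\cos\omega d-u'(t_1)\frac{\sin\omega d}\omega+\int_t^{t_1}\frac{\sin\omega(s-t)}\omega\,Q(s)u(s)\,ds .\tag{25}
$$

Split $Q=Q_-+Q_+$ with $Q_-=g\Pr(M^2r^2<4ZT)$. Then $0\le Q_-\le Ce^{-2(t-t_-)}$ and $0\le Q_+\le Ce^t$. For $\tilde u=u/(1+d)$, Eq. (25) gives

$$
\tilde u(t)\le C+\int_t^{t_1}\min(s-t_-,\,1+t_1-s)\,Q(s)\,\tilde u(s)\,ds .
$$

The weight multiplying $\tilde u$ has integral at most $C$. Gronwall's inequality therefore yields $u\le C(1+d)$.

For $t\le t_-$ we have $u''\ge u/2$, so $u\le C\ell\,e^{(t-t_-)/\sqrt2}$ there. In particular, the whole region $t<t_1$ adds only $O(1)$ to the integral in (24).

We now insert $u\le C(1+d)$ into (25). The $Q_-$ term is $O(\ell e^{-2(t-t_-)})$. In the $Q_+$ term use $|\sin\omega(s-t)-\sin\omega d|\le\omega(t_1-s)$, and extend the lower limit to $t_-$. Each step costs $O(1)$. Thus

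$$
u=\tilde\beta\,\frac{\sin\omega d}\omega+O\big(1+\ell e^{-2(t-t_-)}\big),\qquad
\tilde\beta=-u'(t_1)+\int_{t_-}^{t_1}Q_+u\,ds\asymp1 .
$$

Both $\pi/\omega$ and $t_1-t_-$ equal $\ell+O(1)$. The two tails and $\int_{t_-}^{t_1}(1-U)u^2$ are $O(\ell^2)$. Consequently

$$
\int Uu^2dt=\frac{\tilde\beta^2\ell^3}{2\pi^2}+O(\ell^2),\qquad\frac{dE}{dg}\asymp\frac{\ell^3}{\ln(e+1/E)}\quad(\ell\ge\ell_0).\tag{26}
$$

*The mass formula.* Let $\mathcal D=M^2(e^{-2\pi/\omega}-e^{-2\pi/\omega_c})$. By (21) and (10), its two terms are comparable to $1+E$ and to 1. Fix $A\ge1$ so that the first is at least twice the second whenever $E\ge A$. In that range $\mathcal D\asymp E\asymp E\ln(e+1/E)$.

For $E\le A$ we have $d\mathcal D/dg=\pi M^2e^{-2\pi/\omega}/\omega^3\asymp\ell^3$. By (26), $d\mathcal D/dE\asymp\ln(e+1/E)$. Integrating from $E=0$ again gives $\mathcal D\asymp E\ln(e+1/E)$. Together with $E\asymp m^2$, this proves (11).

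Finally take any sequence with $\ell\to\infty$ and $E\to0$. Then $g\to1$, $U\to U_*$, $Q_+\to1-U_*$ and $u_0\to e^{-t}$. Dominated convergence in (23), followed by continuous dependence in (20), shows that $u\to u_*$ and $u'\to u_*'$ locally uniformly. Since $Q_+u\le Ce^s(1+t_1-s)$,

$$
\tilde\beta\to-u_*'(t_1)+\int_{-\infty}^{t_1}(1-U_*)u_*\,ds=\beta .
$$

Equations (22), (24) and (26) now give

$$
\frac{dg}{dE}=\frac{\pi^2\ln(1/E)}{\beta^2\ell^3}[1+o(1)] .
$$

The error is uniform between 0 and $E$, because the sequence was arbitrary. Integration and (18) prove (12).

To bound $\beta$, write $u_*=e^{-t}F_*$ with $0<F_*\le1$. Then

$$
\beta=\int(1-U_*)u_*\,dt\le\int_0^\infty(1-U_*)\frac{dr}{r^2}=\Big\langle\frac1{2\sqrt{ZZ'}}\Big\rangle=\frac\pi2 .
$$

Since $U_*$ decreases, (23) gives $F_*'\le U_*/2$, and hence $F_*(0)\ge1-K_0(1)/2$. Convexity of $u_*$ then yields

$$
\beta\ge-u_*'(0)=F_*(0)-F_*'(0)\ge1-\tfrac12[K_0(1)+K_1(1)]>0.48 .
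$$

**5.** The same estimates determine the scale in the sum rule for $m_Z$. In the Pagels–Stokar approximation [9], each fermion contributes to $m_Z^2$ in proportion to

$$
J=\int_0^\infty\frac{S-yS'/4}{(y+S)^2}\,y\,dy,\qquad S=\Sigma^2 .
$$

The model $\Sigma=mM^2/(p^2+M^2)$ adopted in [1] gives the leading behavior $m^2\ln(M^2/m^2)$. *For every solution in the setting of part 2 one has instead*

$$
J=m^2\Big[\ln\Big(1+\frac{\mu^2}{m^2}\Big)+O(1)\Big],\tag{27}
$$

*with an error bounded independently of $M$.*

The gradient bound behind (13) makes $\Sigma$ locally absolutely continuous. By (4) and the Schwarz inequality, $\Sigma\to0$ at infinity. We have

$$
\frac d{dy}\frac{yS}{y+S}=\frac{S^2+y^2S'}{(y+S)^2},
$$

and $yS/(y+S)$ vanishes at both ends. Hence

$$
J=\int_0^\infty\frac{yS+S^2/4}{(y+S)^2}\,dy .
$$

The $S^2$ term is $O(m^2)$ by (14). The region $y>\Lambda^2$ contributes $O(m^2)$ by (14) and (15). If $m>\mu$, the remaining region also gives $O(m^2)$.

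If $m\le\mu$, replace $S$ by $m^2$ for $y<\mu^2$. The $S$-derivative of $yS/(y+S)^2$ is at most $1/y$ in modulus, and $|S-m^2|\le Cm^2\sqrt y/\mu$. The error is therefore $O(m^2)$. The remaining integral $m^2\int_0^{\mu^2}y\,dy/(y+m^2)^2$ gives (27).

For the top quark with $\mu=10^5$ GeV and $M=10^{15}$ GeV, the leading logarithm is about 13 instead of 59.

Equation (1) thus does determine the fermion masses in terms of the hypercharges, but by a different law from (2). (i) The exponential law holds above the boson mass and is replaced in general by (11). (ii) For light fermions, $m_f^2\ln(\mu^2/m_f^2)$ is to leading order proportional to the distance of $Y_LY_R$ from a common critical value, with the coefficient (12). (iii) No bounded running coupling avoids the resulting tuning, and no positive-definite kernel of given strength is less tuned than the NJL model. (iv) Walking increases the tuning by a factor of order $\ln^3(M/\mu)$. (v) The $Z$ mass is sensitive to $\mu$, and to $M$ only through a bounded term.

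These are statements about the positive solutions of the ladder equation (1). They do not address vertex corrections, flavor mixing or additional massless exchanges. We have also not determined the bounded factor in (11) when $m\gtrsim\mu$.

The comparison with superconductivity, which motivated [1], shows what is missing. The BCS gap is exponentially small because the Fermi surface keeps the pairing interaction effective down to arbitrarily low energies. In the relativistic vacuum a massless exchange does the same, whereas a massive one ceases to do so below $\mu$. The kernels used in later versions of the program [10] are singular at zero momentum and lie outside our hypotheses. Inequality (6) shows that, among positive-definite kernels, such an infrared enhancement is necessary: an untuned mass $\bar m$ requires $G\gtrsim1/\bar m^2$.
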